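\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\PGL}{\mathrm{PGL}}
\allowdisplaybreaks

\theoremstyle{remark}
\newtheorem{definition}{\indent Definition}
\newtheorem{lemma}{\indent Lemma}
\newtheorem{corollary}{\indent Corollary}
\newtheorem{theorem}{\indent Theorem}
\newtheorem*{remark}{\indent Remark}

\begin{document}

\title{The Differential Uniformity of the Binomials $x^r\big(1+u\eta(x)\big)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q\equiv 3\pmod 4$ be a power of a prime $p$, let $\eta$ be the quadratic character of $\F_q$, and let $F_{r,u}(x)=x^r(1+u\eta(x))$ with $u\in\F_q\setminus\{0,\pm1\}$. Mesnager and Wu found the differential uniformity of $F_{2,u}$ for $q\ge 27535^2$. We treat every exponent $r\ge 3$. If $p$ and $q$ exceed explicit bounds depending only on $r$, then for every $u$ the differential uniformity is $4r-3$ or $4r-4$ for even $r$, and $2r-1$ or $2r-2$ for odd $r$. The larger value occurs exactly when $1-u^2$ is a non-square. In small characteristic, the same holds for large $q$ and all but at most $4r-4$ values of $u$, provided that $p\nmid r(r-1)$ and $r$ is not of the form $(p^a+1)/2$ or $2p^a-1$. For $r=2$, we lower the threshold from $27535^2$ to $900^2$.
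\end{abstract}

\begin{IEEEkeywords}
Differential uniformity, Hasse-Weil bound, Kummer extensions, monodromy groups, Ness-Helleseth functions
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{L}{et} $\F_q$ denote a finite field of characteristic $p$. Given a function $f:\F_q\to\F_q$ and elements $a,b\in\F_q$, put
$$\delta_f(a,b)=\#\{x\in\F_q:\ f(x+a)-f(x)=b\},\qquad \delta_f=\max_{a\in\F_q^*,\ b\in\F_q}\delta_f(a,b).$$
The number $\delta_f$ is the differential uniformity of Nyberg \cite{Ny}. The smaller it is, the better an S-box built from $f$ withstands differential cryptanalysis. Functions with $\delta_f=2$ are called almost perfect nonlinear (APN).

In the whole paper, $q\equiv 3\pmod 4$ and $\eta$ is the quadratic character of $\F_q$, with $\eta(0)=0$. We are concerned with the binomials
$$F_{r,u}(x)=x^r\big(1+u\eta(x)\big),\qquad u\in\F_q^*.$$
Ness and Helleseth \cite{NH} found APN functions among the $F_{q-2,u}$ for $p=3$, and Zeng et al.\ \cite{Ze} did so for other $p$. Chen and Coulter \cite{CC} bounded the differential uniformity of the Wan-Lidl polynomials, which include the $F_{r,u}$, independently of $q$. For the permutations $F_{r,u}$ with even $r$, they obtained the bound $4r-3$. Budaghyan and Pal \cite{BP} conjectured that $F_{2,u}$ is APN for infinitely many pairs $(q,u)$. Mesnager and Wu \cite{MW} refuted this. Their main result is that for $q\ge 27535^2$ and $u(1-u^2)(1-9u^2)\ne0$, the differential uniformity of $F_{2,u}$ is $5$ if $\eta(1-u^2)=-1$ and $4$ otherwise. They also settled the remaining non-zero values of $u$. Bartoli and St\u anic\u a \cite{BS} gave another disproof, valid for all $q>125$. They also showed that $F_{3,u}$ is not APN for large $q\equiv1\pmod 3$, apart from a few values of $u$. Koo and Kwon \cite{KK} studied $r=\frac{q+1}{4}$, and further exponents are treated for $u=\pm1$ in \cite{K1,K2}. To our knowledge, the exact value of $\delta_{F_{r,u}}$ for general $u$ over large prime fields was not known for any fixed $r\ge 3$.

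In this paper, we find this value for all $r\ge3$. For $u\in\F_q\setminus\{0,\pm1\}$, put
\begin{equation}\label{Delta}
\Delta(r,u)=\begin{cases}
4r-3&\mbox{if $r$ is even and }\eta(1-u^2)=-1,\\
4r-4&\mbox{if $r$ is even and }\eta(1-u^2)=1,\\
2r-1&\mbox{if $r$ is odd and }\eta(1-u^2)=-1,\\
2r-2&\mbox{if $r$ is odd and }\eta(1-u^2)=1.
\end{cases}
\end{equation}
Let $r\ge3$ and $q\ge(4^rr!)^8$. Our main result, Theorem \ref{main}, states that $\delta_{F_{r,u}}=\Delta(r,u)$ for every $u\ne0,\pm1$ if $p>12^{r-1}$, and in particular if $q$ is prime. Thus the exceptional parameters $u=\pm\frac13$ of \cite{MW} have no counterpart for higher exponents. In any characteristic such that
\begin{equation}\label{H}
p\nmid r(r-1),\qquad\mbox{and neither $2r-1$ nor $\tfrac{r+1}{2}$ is a power of $p$,}
\end{equation}
the equality holds for all but at most $4r-4$ values of $u$. Exceptions do occur, and Theorem \ref{exact} computes $\delta_{F_{r,u}}$ for them too, apart from six small odd exponents. For $r=2$, Theorem \ref{two} replaces the threshold $27535^2$ by $900^2$ for the value $5$ and by $452^2$ for the value $4$.

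The obstruction behind (\ref{Delta}) comes from products of roots, as it does in \cite{CC,MW}. Most of our work goes into proving that there is no further obstruction, even for special $u$. We use monodromy groups, which were brought to the study of differential uniformity by Voloch \cite{Vo}; see also \cite{AHV}. Counting points on a single Kummer tower, as we do for $r=2$, is the approach of \cite{BS}.

Section \ref{s2} collects the results that we quote. Section \ref{s3} translates the problem into Galois theory and proves the upper bound. Section \ref{s4} studies the Galois groups involved. Sections \ref{s5} and \ref{s6} deal with $r\ge3$ and $r=2$, respectively, and Section \ref{s7} concludes.

\section{Preliminaries}\label{s2}

For $i,j\in\{0,1\}$, put $C_{ij}=\{x\in\F_q:\ \eta(x)=(-1)^i,\ \eta(x+1)=(-1)^j\}$. These four sets partition $\F_q\setminus\{0,-1\}$. Only one direction $a$ needs to be considered.

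\begin{lemma}[{\cite[Section II]{MW}}]\label{a1}
We have $\delta_{F_{r,u}}=\max_{b\in\F_q}\delta_{F_{r,u}}(1,b)$.
\end{lemma}

Let $k$ be an algebraic closure of $\F_q$, let $t$ be an indeterminate, and put $K=k(t)$. We use the Hasse-Weil bound and the Hurwitz formula in the following form.

\begin{theorem}[{\cite{St}}]\label{HW}
Let $E/\F_q(t)$ be a tamely ramified separable extension of degree $h$, with constant field $\F_q$ and genus $\mathfrak g$. Then $E$ has at least $q+1-2\mathfrak g\sqrt q$ rational places. If the ramification indices over each $b\in k\cup\{\infty\}$ are at most $e_b$, then $2\mathfrak g-2\le h\big(-2+\sum_b(1-1/e_b)\big)$.
\end{theorem}

Let $f\in k[x]$ have degree $d$ prime to $p$. Its critical points are the roots of $f'$, and their images under $f$ are its critical values. Its monodromy group is the Galois group of $f(x)-t$ over $K$, a transitive subgroup of $\Sym(d)$. This group is primitive exactly when $f$ is indecomposable, i.e., not a composition of two polynomials of degree at least $2$.

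\begin{theorem}[{\cite{Mu}}]\label{Mu}
Let $f\in k[x]$ be indecomposable of degree $d$, with all ramification indices prime to $p$ and with at least three critical values. Then its monodromy group contains $\Alt(d)$, unless there are exactly three critical values and the group is $\PGL_3(2)$, $\PGL_3(3)$ or $\PGL_4(2)$ in its natural action of degree $7$, $13$ or $15$.
\end{theorem}

M\"uller proves this over $\mathbb C$, using the classification of finite simple groups. It carries over to $k$, because a tame cover of the line has the same monodromy group and ramification types as a complex one \cite[Exp.~XIII, Cor.~2.12]{SGA}. We call the three groups \emph{exceptional}. Each is simple and is its own normalizer in $\Sym(d)$.

\section{The Differential Properties of $F_{r,u}$ with $u\in\F_q\setminus\{0,\pm1\}$}\label{s3}

From now on, $r\ge2$, $p\nmid r(r-1)$ and $u\in\F_q\setminus\{0,\pm1\}$. The condition $p\nmid r$ costs nothing, since $F_{pr,u^p}=(F_{r,u})^p$. Put
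$$A=1+u,\qquad B=1-u,\qquad P(x)=(x+1)^r-x^r.$$
Then $AB\ne0$ and $A\ne\pm B$. We split the equation $F_{r,u}(x+1)-F_{r,u}(x)=b$ into \emph{pieces}. A piece consists of a polynomial $f_i$, of degree $d_i$, and a set $\Psi_i$ of polynomials. An element $x\in\F_q$ is \emph{admissible} for it if $\eta(\psi(x))=1$ for all $\psi\in\Psi_i$.

\noindent\textbf{Case 1.} If $r$ is even, the sets $C_{00},C_{11},C_{01},C_{10}$ give the four pieces
\begin{align*}
f_1&=AP,&\Psi_1&=\{x,\ x+1\},&f_3&=B(x+1)^r-Ax^r,&\Psi_3&=\{x,\ -x-1\},\\
f_2&=BP,&\Psi_2&=\{-x,\ -x-1\},&f_4&=A(x+1)^r-Bx^r,&\Psi_4&=\{-x,\ x+1\}.
\end{align*}
Here $\sum d_i=4r-2$, and
\begin{equation}\label{sym}
P(-1-x)=-P(x),\qquad f_4(-1-x)=-f_3(x).
\end{equation}

\noindent\textbf{Case 2.} If $r=2m+1$, then $P(x)=g(x^2+x)$, where $g$ has degree $m$ and leading coefficient $r$, with $g(0)=1$ and $g(-\frac14)=4^{-m}$. The map $x\mapsto-1-x$ interchanges $C_{00}$ and $C_{11}$. So $x\mapsto x^2+x$ maps each of them bijectively onto $\{y:\eta(y)=\eta(4y+1)=1\}$. The map $x\mapsto-1-x$ also preserves $C_{10}$ and turns $A(x+1)^r-Bx^r$ into $B(x+1)^r-Ax^r$. We therefore use the three pieces
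$$f_1=Ag,\quad f_2=Bg,\quad\Psi_1=\Psi_2=\{x,\ 4x+1\},\qquad f_3=B(x+1)^r-Ax^r,\quad\Psi_3=\{-x(x+1)\}.$$
Here $\sum d_i=2r-1$.

In both cases, $\delta_{F_{r,u}}(1,b)$ is the total number of admissible roots of the polynomials $f_i-b$, increased by one if $b=A$ or $b=(-1)^{r+1}B$. The extra solution is $x=0$ or $x=-1$, respectively.

Let $\rho$ be the image of $\frac{r-2}{3}$ in $\F_p$. This makes sense for $p=3$, since then $r\equiv2\pmod3$.

\begin{lemma}\label{local}
Let $f=c_1(x+1)^r-c_0x^r$ with $c_0c_1\ne0$, and put $S=x(x+1)$. Alternatively, for odd $r$, let $f=c_0g$ with $c_0\neq0$, and put $S=x(4x+1)$.
\begin{enumerate}
\item The degree of $f$ is prime to $p$, and $f'$ is squarefree and coprime to $Sf$. In the first case, the critical points are the $1/(\xi-1)$ with $\xi^{r-1}=c_0/c_1$ and $\xi\ne1$, and their values are $c_0/(\xi-1)^{r-1}$.
\item We have $Sf''+Tf'+r(r-1)f=0$ for a polynomial $T$. In the first case, $T=-(r-1)S'$.
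\item There is a polynomial $L$ of degree at most $1$ with the following property. If $x_0$ is a critical point and $f(x_0+y)=f(x_0)+a_2y^2+a_3y^3+\cdots$, then $S(x_0)a_3=L(x_0)a_2$. In the first case, $L=\rho S'$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first case, 1) follows from $f'=r\big(c_1(x+1)^{r-1}-c_0x^{r-1}\big)$, and 2) holds for both $x^r$ and $(x+1)^r$. At a critical point, we have $c_1(x_0+1)^{r-1}=c_0x_0^{r-1}=f(x_0)$. Hence $a_j=\binom rjf(x_0)\big((x_0+1)^{1-j}-x_0^{1-j}\big)$, which gives 3). The second case follows by substituting $P(x)=g(x^2+x)$ into the first. One finds $T=2x-(r-1)(4x+1)$ and $L=\rho(4x+1)-2x$.
\end{proof}

The letter $S$ always denotes the quadratic attached by this lemma to the polynomial under discussion.

Let $x_1,\dots,x_{d_i}$ be the roots of $f_i(x)-t$, which we call the roots of piece $i$. We define the discriminant and the \emph{norms} of the piece by
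$$D_i=\prod_{j<l}(x_j-x_l)^2,\qquad N_{i,\psi}=\prod_j\psi(x_j)\quad(\psi\in\Psi_i).$$
They lie in $\F_q[t]$. The polynomial $D_i$ has degree $d_i-1$, and its roots are the critical values of $f_i$, one for each critical point. For even $r$, Vieta's formulas give
\begin{equation}\label{Neven}
\begin{aligned}
N_{1,x}&=\frac{t-A}{rA},&N_{1,x+1}&=\frac{t+A}{rA},&N_{2,-x}&=-\frac{t-B}{rB},&N_{2,-x-1}&=-\frac{t+B}{rB},\\
N_{4,-x}&=-\frac{t-A}{2u},&N_{3,-x-1}&=\frac{t+A}{2u},&N_{3,x}&=\frac{t-B}{2u},&N_{4,x+1}&=-\frac{t+B}{2u}.
\end{aligned}
\end{equation}
For odd $r$, they give
\begin{equation}\label{Nodd}
N_{1,x}=\frac{(-1)^m(A-t)}{rA},\quad N_{1,4x+1}=\frac{(-1)^m(A-4^mt)}{rA},\quad N_{3,-x(x+1)}=-\frac{(t-A)(t-B)}{4u^2},
\end{equation}
and the norms of piece $2$ are those of piece $1$ with $B$ in place of $A$. We call $b\in k$ \emph{special} if it is a root of a discriminant or of a norm. There are at most $4r-2$ special values.

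\begin{definition}
Let $\Lambda$ be the subgroup of $\F_q(t)^*/\F_q(t)^{*2}$ generated by $-1$, the discriminants and the norms. A \emph{signature} is a homomorphism $\epsilon:\Lambda\to\{\pm1\}$ with $\epsilon(-1)=-1$. The \emph{loss} of piece $i$ is
$$\ell_i(\epsilon)=\begin{cases}0&\mbox{if }\epsilon(D_i)=1\mbox{ and }\epsilon(N_{i,\psi})=1\mbox{ for all }\psi\in\Psi_i,\\2&\mbox{if }\epsilon(D_i)=-1,\\1&\mbox{otherwise.}\end{cases}$$
We put $\Delta^*(r,u)=\max_\epsilon\sum_i\big(d_i-\ell_i(\epsilon)\big)$.
\end{definition}

The number $\Delta^*(r,u)$ is computed by linear algebra over $\F_2$ from the factorizations of at most twelve polynomials of degree less than $r$.

\begin{lemma}\label{loss}
We have $\Delta^*(r,u)\le\Delta(r,u)$. If a signature $\epsilon$ equals $1$ on all discriminants and on the norms of pieces $1$ and $2$, then $\sum_i(d_i-\ell_i(\epsilon))=\Delta(r,u)$.
\end{lemma}
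\begin{proof}
Let $r$ be even. The two norms in each column of (\ref{Neven}) have a constant ratio. If it is a non-square, we say that the two pieces \emph{conflict}, and then one of them has positive loss. Piece $1$ conflicts with exactly one piece, which is piece $3$ if $\eta(2ruA)=-1$ and piece $4$ otherwise. Piece $2$ conflicts with exactly one piece, which is piece $3$ if $\eta(2ruB)=1$ and piece $4$ otherwise. So the total loss is at least $1$. If $\eta(AB)=1$, the two conflicting pairs are disjoint and the total loss is at least $2$. For $\epsilon$ as in the statement, each of pieces $3$ and $4$ has loss $1$ if it is in a conflict and loss $0$ otherwise, so these bounds are attained.

Let $r$ be odd. By (\ref{Nodd}), the product $N_{1,x}N_{2,x}N_{3,-x(x+1)}$ is $-AB$ times a square, and both assertions follow.
\end{proof}

Let $M$ be the field generated over $K$ by all roots $x$ of all pieces and by the corresponding square roots $\sqrt{\psi(x)}$. By Lemma \ref{local}, $M/K$ is tame, and it is unramified away from the special values and $\infty$. Put $G=\mathrm{Gal}(M/K)$. Let $\Gamma$ be the set of automorphisms of $M$ over $\F_q(t)$ which act on $k$ by $c\mapsto c^q$. It is a coset of $G$.

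An automorphism of $M$ over $\F_q(t)$ sends each root $x$ of piece $i$ to a root $x'$, and $\sqrt{\psi(x)}$ to $\pm\sqrt{\psi(x')}$. So it has a component in the wreath product $W_i=\{\pm1\}^{\Psi_i}\wr\Sym(d_i)$, and we regard $G$ as a subgroup of $\prod_iW_i$. For $\sigma\in\Gamma$, let $\nu(\sigma)$ be the number of roots $x$, over all pieces, such that $\sigma$ fixes $x$ and all the corresponding $\sqrt{\psi(x)}$.

\begin{lemma}\label{frob}
We have $\delta_{F_{r,u}}\le\max_{\sigma\in\Gamma}\nu(\sigma)$, with equality if $q\ge(4^rr!)^8$.
\end{lemma}
\begin{proof}
Let $b\in\F_q$ and $z^2=t-b$. By 1) of Lemma \ref{local}, $M$ embeds in $k((z))$. Let $\sigma_\pm\in\Gamma$ be induced by raising coefficients to the power $q$ and sending $z$ to $\pm z$. We compute the contribution of a root $x_0\in\F_q$ of $f_i-b$ to $\nu(\sigma_+)+\nu(\sigma_-)$.

If $x_0$ is admissible and simple, the root of piece $i$ above it and the corresponding square roots lie in $\F_q[[z^2]]$. The contribution is $2$. If $x_0$ is admissible and double, the two roots above it and their square roots lie in $\F_q[[z/\sqrt{a_2}]]$. One of $\sigma_\pm$ fixes this ring, so the contribution is again $2$. Finally, suppose that one $\psi\in\Psi_i$ vanishes at $x_0$ and that the other, if any, takes the value $1$. Then $x_0$ is simple and $\sqrt{\psi(x)}\in\sqrt c\,z\,\F_q[[z^2]]$ for some $c\in\F_q^*$, so the contribution is $1$.

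The last situation occurs twice when $b=A$ or $b=(-1)^{r+1}B$. For even $r$, take $x_0=0$ in pieces $1,4$, or $x_0=-1$ in pieces $2,4$, respectively. For odd $r$, take $x_0=0$ in piece $1$ and $x_0=-1$ in piece $3$, or $x_0=0$ in pieces $2,3$, respectively. Hence $2\delta_{F_{r,u}}(1,b)\le\nu(\sigma_+)+\nu(\sigma_-)$ for every $b$, and the inequality follows from Lemma \ref{a1}.

Conversely, let $\sigma\in\Gamma$. Its fixed field $E$ has constant field $\F_q$ and degree $|G|$ over $\F_q(t)$, and $Ek=M$. By Theorem \ref{HW}, $2\mathfrak g-2\le(2r-2)|G|$. Since $2\le|G|\le4^{4r-2}(r!)^4/r^2$, the hypothesis on $q$ gives $\sqrt q\ge2r|G|$. So $E$ has more than $(2|G|-2)\sqrt q\ge4r|G|$ rational places, and one of them lies over a non-special $b\in\F_q$. At this place, the roots of piece $i$ counted by $\nu(\sigma)$ reduce to distinct admissible roots of $f_i-b$. Thus $\delta_{F_{r,u}}(1,b)\ge\nu(\sigma)$.
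\end{proof}

Each $\sigma\in\Gamma$ has a signature, given by $\epsilon(Q)=\sigma(\sqrt Q)/\sqrt Q$. Every signature arises in this way, because the Kummer extension $\F_q(t)(\sqrt\Lambda)$ meets $K$ in $\F_{q^2}(t)$.

\begin{corollary}\label{upper}
For every $q$, we have $\delta_{F_{r,u}}\le\Delta^*(r,u)\le\Delta(r,u)$.
\end{corollary}
\begin{proof}
Let $\sigma\in\Gamma$ have signature $\epsilon$. If $\ell_i(\epsilon)=2$, then $\sigma$ induces an odd permutation on piece $i$ and moves at least two roots. If $\ell_i(\epsilon)=1$, its component in $W_i$ is non-trivial. So $\nu(\sigma)\le\sum_i(d_i-\ell_i(\epsilon))$, and Lemmas \ref{loss} and \ref{frob} apply.
\end{proof}

Let $W_i^0\subset W_i$ consist of the elements with an even permutation and, for each $\psi$, an even number of minus signs. We say that piece $i$ is \emph{full} if $G$ contains $W_i^0$, acting trivially on the other pieces. Linear pieces are full. Multiplication by $W_i^0$ does not change the signature. So if piece $i$ is full, we may replace the $i$-th component of $\sigma\in\Gamma$ by the identity, by sign changes at one root, or by a transposition with signs at the transposed roots only, according as $\ell_i(\epsilon)=0$, $1$ or $2$. The piece then contributes exactly $d_i-\ell_i(\epsilon)$ to $\nu(\sigma)$.

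Quadratic pieces occur for $r=2$ and $r=5$. For such a piece, let $\iota_{i,\psi}$ change the sign of $\sqrt{\psi(x)}$ at both roots. The two elements $\iota_{i,\psi}$ generate $W_i^0$. For $b\in k\cup\{\infty\}$, let $\tau_b\in G$ generate an inertia group over $b$. Note that $\tau_\infty$ acts as a $d_i$-cycle on every piece $i$.

\begin{lemma}\label{quad}
Let piece $i$ be quadratic with critical value $b_i$, and assume that $f_i$ takes different values at the roots of $S$. For $b,b'\in k$, the $i$-th component of the commutator $[\tau_b,\tau_{b'}]$ is $\iota_{i,\psi}$ if $\{b,b'\}=\{b_i,f_i(e)\}$, where $e$ is the root of $\psi\in\Psi_i$. It is trivial for all other pairs.
\end{lemma}
\begin{proof}
On this piece, $\tau_{b_i}$ interchanges the roots, $\tau_{f_i(e)}$ only changes the sign of $\sqrt{\psi(x)}$ at one root, and all other $\tau_b$ with $b\in k$ act trivially.
\end{proof}

\section{The Monodromy Groups Attached to $F_{r,u}$}\label{s4}

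In this section, we assume that $r\ge3$ and that (\ref{H}) holds, and we show that the pieces are full with few exceptions. Different critical points may have the same value. The first two lemmas exclude the extreme forms of this behavior.

\begin{lemma}\label{cheb}
Let $f$ be $P$ or one of the $f_i$, and let $h\in k[x]$ be such that $f$ and $Sh'^2$ lie in $k[h]$. Then $\deg h\le2$, and $\deg h=1$ if $f=f_i$.
\end{lemma}
\begin{proof}
First let $S=x(x+1)$. The degree $e$ of $h$ divides $\deg f$, so it is prime to $p$. Thus $Sh'^2$ is a quadratic polynomial in $h$, with distinct roots since $S$ is not a square. After an affine change of $h$, we have $h^2-SR^2=1$ with $R\in k[x]$. Substitute $x=(z-1)^2/(4z)$, so that $\sqrt S=(z-z^{-1})/4$. Then $h\pm\sqrt SR$ are mutually inverse units of $k[z,z^{-1}]$, and $2h=cz^e+c^{-1}z^{-e}$ for some $c$. So $e$ divides every exponent of $z$ in $f$.

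For $f=c_1(x+1)^r-c_0x^r$, we have $4^rf=z^{-r}\big(c_1(z+1)^{2r}-c_0(z-1)^{2r}\big)$. For $f_3$ and $f_4$, both $z^r$ and $z^{r-1}$ occur, and $e=1$. For $P$, we obtain $j\equiv r\pmod e$ for every odd $j$ with $p\nmid\binom{2r}j$. The sum of the base $p$ digits of $2r$ is even, and it is not $2$ by (\ref{H}). Write $2r=1+p^a+p^{a'}+\cdots$, each power being repeated according to its digit. By Lucas' theorem, we may take $j=1$, $p^a$, $p^{a'}$ and $1+p^a+p^{a'}$. Hence $3\equiv1\pmod e$ and $e\le2$. If $r$ is even, then $e\mid r-1$ gives $e=1$.

For a multiple of $g$, apply the result for $P$ to $h(x^2+x)$.
\end{proof}

\begin{lemma}\label{square}
Let $f$ be $P$, $f_3$ or $f_4$, let $b\in k$, and let $h\in k[x]$ have degree at least $2$. Assume that $f-b=h^2$, or that $f=P$ and $f-b=Sh^2$. Then $h$ is a linear polynomial in $S=x(x+1)$.
\end{lemma}
\begin{proof}
Write $f-b=Y^2$ with $Y=h$ or $Y=\sqrt Sh$. The roots of $h$ are critical points of $f$. By Lemma \ref{local}, $b\ne0$, these roots are simple, and $Y''/Y'=a_3/a_2=\rho S'/S$ at each of them. Hence the rational function
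$$V=(SY''-\rho S'Y')/Y$$
has no pole at the roots of $h$, nor at $\infty$. Put $\kappa=2\rho+1$ and $c=r(r-1)/2$. Computing the polar parts at the roots of $S$, with $S'^2=4S+1$, we get
$$V=\lambda+\frac{\mu}{S},\qquad\lambda\in k,\qquad\mu=\begin{cases}0&\mbox{if }Y=h,\\-\kappa/4&\mbox{if }Y=\sqrt Sh.\end{cases}$$
We substitute $f=Y^2+b$ into 2) of Lemma \ref{local} and eliminate $Y''$. Since $r=3\rho+2$ in $\F_p$, the result is
\begin{equation}\label{Q}
SY'^2-\kappa S'YY'+(V+c)Y^2=-cb.
\end{equation}
Differentiating, eliminating $Y''$ again and dividing by $Y$, we find
$$UY'+\Big(V'-\frac{\kappa S'V}{S}\Big)Y=0,\qquad\mbox{where}\quad U=4\lambda+\rho(\rho+1)+\frac{4\mu-\kappa\rho}{S}.$$
So $h$ divides $SU$, which proves the lemma if $U\ne0$. Assume that $U=0$. Then $4\lambda=-\rho(\rho+1)$ and $4\mu=\kappa\rho$, which leaves three cases.

\noindent\textbf{Case 1.} $\kappa=0$. Then $V$ is constant, and (\ref{Q}) gives $Sf'^2=4Y^2\cdot SY'^2\in k[f]$. This contradicts Lemma \ref{cheb}.

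\noindent\textbf{Case 2.} $Y=h$ and $\rho=0$. Then (\ref{Q}) reads $(xh'-h)\big((x+1)h'-h\big)=-b$. Both factors are constant, so $\deg h\le1$, a contradiction.

\noindent\textbf{Case 3.} $Y=\sqrt Sh$ and $\rho=-1$. Then $p\mid r+1$ and $b=P(0)=1$, and (\ref{Q}) reads $\big((Sh)'\big)^2=-1$. Hence $Sh=\sqrt{-1}\,(x-R)$ with $R\in k[x^p]$. The identity $S(P-1)=(Sh)^2$ becomes
$$x\big((x+1)^{r+1}-x^{r+1}-1-2R\big)=x^{r+1}-R^2.$$
The left side lies in $xk[x^p]$ and the right side in $k[x^p]$, so both vanish. With $j=\frac{r+1}2$, we get $R=\pm x^j$ and $(x+1)^{2j}=(1+R)^2$. Thus $(x+1)^j=x^j+1$, and $j$ is a power of $p$. This contradicts (\ref{H}).
\end{proof}

Let $H_i$ be the monodromy group of $f_i$.

\begin{lemma}\label{mono}
If $d_i\in\{3,4\}$, then $D_i$ is squarefree and $H_i=\Sym(d_i)$. If $d_i\ge5$, then $H_i\supseteq\Alt(d_i)$, unless $r$ is odd and $H_i$ is exceptional.
\end{lemma}
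\begin{proof}
Write $f=f_i$ and $d=d_i$. Suppose that $f=R(h)$ with $\deg R,\deg h\ge2$. If $\deg R=2$, then some $f-b$ is a square. For $i\ge3$, Lemma \ref{square} gives $f(0)=f(-1)$, which is false. For $i\le2$, the degree $d$ is even, so $r$ is odd. Then $P$ minus a constant is the square of a polynomial of degree $d\ge4$, against Lemma \ref{square}. If $\deg R\ge3$, then $R'$ has two distinct simple roots $\beta_1,\beta_2$, because $f'=R'(h)h'$ is squarefree of degree $d-1$. By 2) of Lemma \ref{local},
$$R''(\beta_j)Sh'^2\equiv-r(r-1)R(\beta_j)\pmod{h-\beta_j}.$$
So $Sh'^2$ is congruent modulo $(h-\beta_1)(h-\beta_2)$ to a polynomial of degree at most $1$ in $h$. Comparing degrees gives $Sh'^2\in k[h]$, against Lemma \ref{cheb}. Hence $f$ is indecomposable, and no $f-b$ is a square.

If $d\le4$, it follows that the critical points have distinct values. So $H_i$ is primitive and contains a transposition, and it is symmetric.

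Let $d\ge5$. Fewer than $d/2$ of the $d-1$ critical points share any value, so there are at least two critical values. Suppose that there are exactly two, $b_1$ and $b_2$. Then $(f-b_1)(f-b_2)=Qf'^2$, where $Q$ is quadratic and not a square. Expanding this identity at a critical point $x_0$ gives $2Q(x_0)a_3=-Q'(x_0)a_2$. By 3) of Lemma \ref{local}, the polynomial $2QL+Q'S$ has $d-1\ge4$ roots, so it is zero. Then $Q\mid S$ and $Sf'^2\in k[f]$, against Lemma \ref{cheb}. Thus Theorem \ref{Mu} applies. For even $r$, no exceptional group occurs: $d_3=d_4$ is even, and $P$ has an even number of critical values by (\ref{sym}).
\end{proof}

Let $H$ be the image of $G$ in $\prod_iH_i$.

\begin{lemma}\label{indep}
If $d_i\ge3$ and $H_i\supseteq\Alt(d_i)$, then $H$ contains $\Alt(d_i)$, acting trivially on the other pieces.
\end{lemma}
\begin{proof}
Let $J$ be the subgroup of $H$ acting trivially on the other pieces. It is normal in $H_i$. Suppose that it does not contain $\Alt(d_i)$. Let $X$ be $\Alt(d_i)$, or its quotient of order $3$ if $d_i=4$. Then $X$ is a chief factor of $H_i/J$, hence of the subdirect product $H/J\subseteq\prod_{j\ne i}H_j$. By the Jordan-H\"older theorem, $X$ is isomorphic to a chief factor of some $H_j$ with $j\neq i$, compatibly with conjugation by $H$.

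Let $d_i\le4$. Then $d_j\in\{3,4\}$, and $H$ acts on these factors of order $3$ through the two sign characters. So $D_iD_j$ is a square in $K$. By Lemma \ref{mono}, $d_i=d_j$ and the two pieces have the same $d_i-1$ critical values, all non-zero. For pieces $3$ and $4$, these would be three values stable under negation, which is impossible. For pieces $1$ and $2$, the values are stable under multiplication by $A/B\ne\pm1$. So there are three of them, $r=9$, and their reciprocals have sum $0$. But the reciprocals of the critical values of $g$ have sum
$$\frac12\Big(\sum_{\xi^8=1}(\xi-1)^8-2^8\Big)=-120,$$
which is non-zero since $p\nmid r$ and $p\equiv3\pmod4$.

Let $d_i\ge5$. Then $d_j=d_i$ and $H_j\supseteq\Alt(d_i)$. The isomorphism $\PGL_4(2)\cong\Alt(8)$ plays no role, as the degrees $8$ and $15$ never occur together. The isomorphism of chief factors extends to an automorphism of $\Sym(d_i)$ carrying the $i$-th component of each element of $H$ to its $j$-th component. Because of $\tau_\infty$, it preserves the class of $d_i$-cycles, so it is inner even when $d_i=6$. Hence a root of piece $i$ and a root of piece $j$ generate the same field. They have the same pole, so $f_i(x)=f_j(\alpha x+\beta)$ for some $\alpha,\beta\in k$. By 2) of Lemma \ref{local}, the equality $S(\alpha x+\beta)=\alpha^2S(x)$ holds at all critical points of $f_i$, hence identically. Thus $\alpha=\pm1$. The leading coefficients now give $A=\pm B$, a contradiction.
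\end{proof}

\begin{lemma}\label{full}
If $d_i\ge3$ and $H_i\supseteq\Alt(d_i)$, then piece $i$ is full, unless $r=7$ and $i\le2$.
\end{lemma}
\begin{proof}
Write $f=f_i$ and $d=d_i$, and let $\Omega=K(x_1,\dots,x_d)$ be the splitting field of $f(x)-t$. The group $H_i$ is doubly transitive by Lemma \ref{mono}. Let $\Pi$ be the group generated by $\Psi_i$ modulo squares. Call $(\psi_1,\dots,\psi_d)\in\Pi^d$ a relation if $\prod_j\psi_j(x_j)$ is a square in $\Omega$. The relations form an $H_i$-stable group. We claim that every relation has $\psi_1=\cdots=\psi_d$.

Suppose that a relation has $\psi_1\ne\psi_2$. Its product with its image under $(1\,2\,3)$ is a non-trivial relation supported on $\{1,2,3\}$, whose entries have product $1$. If all three entries are non-trivial, they are distinct, and we multiply by the image under $(1\,2)$ if $d\le4$, or under $(1\,2)(4\,5)$ if $d\ge5$. In any case, we find $\psi\ne1$ in $\Pi$ such that $\psi(x_1)\psi(x_2)$ is a square in $\Omega$. We represent $\psi$ by a divisor of $S$.

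The group of $\Omega/K(x_1,x_2)$ is $\Alt(d-2)$ or $\Sym(d-2)$. Hence $\psi(x_1)\psi(x_2)Q$ is a square in $K(x_1,x_2)$ for some $Q\in\{1,D_i\}$, and the same holds for every pair of roots. We may take $Q=1$, for the following reasons. If $d=3$, then $\Omega=K(x_1,x_2)$. If $d\ge5$, multiplying over the three pairs in $\{1,2,3\}$ shows that $Q$ is a square in $K(x_1,x_2,x_3)$, hence in $K$. If $d=4$, one of the three critical values, say $b$, is not the image of a root of $S$. The two simple roots of $f-b$ then give an embedding of $K(x_1,x_2)$ in $k((t-b))$ under which $\psi(x_1)\psi(x_2)D_i$ has valuation $1$.

Let $e$ be a root of $\psi$. It is a simple root of $f-f(e)$. If there were another simple root $e'$ with $\psi(e')\ne0$, the pair $(e,e')$ would give an embedding of $K(x_1,x_2)$ in $k((t-f(e)))$ under which $\psi(x_1)\psi(x_2)$ has valuation $1$. So all simple roots of $f-f(e)$ are roots of $\psi$, and all its other roots are double.

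If $f$ is a multiple of $g$, then $d\ge4$. Substituting $x^2+x$ for $x$, we see that $P-g(e)$ has the form $h^2$ or $x(x+1)h^2$ with $\deg h\ge3$, against Lemma \ref{square}. Otherwise $f(0)\ne f(-1)$, so $e$ is the only simple root and $d$ is odd. The same then holds for both $e=0$ and $e=-1$: for odd $r$ because $\psi=-S$, and for even $r$ by (\ref{sym}). Hence $(f-f(0))(f-f(-1))$ is a constant multiple of $Sf'^2$, against Lemma \ref{cheb}. This proves the claim.

By Kummer theory, the image of $G$ in $W_i$ contains all sign changes lying in $W_i^0$. By Lemma \ref{indep}, any $3$-cycle on piece $i$ is induced by some $\gamma\in G$ fixing the roots of the other pieces. Then $\gamma^2\in G\cap W_i^0$ also induces a $3$-cycle. Take its commutators with elements of $G$ whose $i$-th components are sign changes in $W_i^0$. They are trivial on the other pieces, and as the $3$-cycle varies they include every sign change that is the same at two roots and trivial elsewhere. These elements and the $\gamma^2$ generate $W_i^0$.
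\end{proof}

\section{The Differential Uniformity of $F_{r,u}$ when $r\ge3$}\label{s5}

We first give a formula that is valid for every $u$.

\begin{theorem}\label{exact}
Assume that $r\ge3$, $r\notin\{5,7,13,15,27,31\}$, that (\ref{H}) holds, and that $q\ge(4^rr!)^8$. Then $\delta_{F_{r,u}}=\Delta^*(r,u)$ for every $u\in\F_q\setminus\{0,\pm1\}$.
\end{theorem}
\begin{proof}
No piece is quadratic, and for odd $r$ no piece has degree $7$, $13$ or $15$. By Lemmas \ref{mono} and \ref{full}, all pieces are full. Hence for every signature $\epsilon$, some $\sigma\in\Gamma$ has $\nu(\sigma)=\sum_i(d_i-\ell_i(\epsilon))$. We conclude by Lemma \ref{frob} and Corollary \ref{upper}.
\end{proof}

To evaluate the formula, we must control the multiplicative relations among discriminants and norms. Those which involve only pieces $1$ and $2$ cause no loss.

\begin{lemma}\label{harmless}
Some signature equals $1$ on the discriminants and norms of pieces $1$ and $2$.
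\end{lemma}
\begin{proof}
Let $Q$ be a product of some of these six polynomials, and assume that $Q=cR^2$ with $c\in\F_q^*$ and $R\in\F_q[t]$. We have to show that $c$ is a square. Since $Q(0)\ne0$, it is enough to show that $Q(0)$ is a square. We write $\equiv$ for equality modulo squares of $\F_q^*$. Recall that a M\"obius transformation of the roots, defined over $\F_q$, changes a discriminant by a square, and that $(z^r-1)/(z-1)$ has discriminant $(-1)^{(r-1)(r-2)/2}r^{r-2}$.

Let $r$ be even. The roots of $P$ are the $1/(\zeta-1)$ with $\zeta^r=1\ne\zeta$, so $D_i(0)\equiv(-1)^{(r-2)/2}$ for $i\le2$. By (\ref{sym}), $D_1$ and $D_2$ are even polynomials. As $\pm A,\pm B$ are distinct, the two norms of a piece occur in $Q$ together or not at all. Their product is $t^2-A^2$ or $t^2-B^2$, up to a square. So $Q$ is a product of even polynomials $Q_j$ with $Q_j(0)\equiv(-1)^{\deg Q_j/2}$. Its roots come in pairs $\pm b$ with even multiplicities. Hence $4\mid\deg Q$ and $Q(0)\equiv1$.

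Let $r=2m+1$, and let $\zeta$ be a root of unity of order $r$. The roots of $g$ are the $1/(\zeta^j+\zeta^{-j}-2)$ with $1\le j\le m$. The integer polynomial $\Phi=\prod_j(y-\zeta^j-\zeta^{-j})$ has discriminant $r^{m-1}$. Indeed, its complex roots are real, and $(z^r-1)/(z-1)=z^m\Phi(z+z^{-1})$ has discriminant $\Phi(2)\Phi(-2)\,\mathrm{disc}(\Phi)^2=\pm r\,\mathrm{disc}(\Phi)^2$. Together with (\ref{Nodd}), this shows that each of the six polynomials $Q_j$ satisfies $Q_j(0)\equiv((-1)^mr)^{\deg Q_j}$. Since $\deg Q$ is even, $Q(0)\equiv1$.
\end{proof}

We call $u$ \emph{ordinary} if $D_3$ has a simple root which is not a root of any other discriminant or of any norm.

\begin{lemma}\label{ordinary}
Let $r\ge3$. At most $4r-4$ values of $u$ are not ordinary. If $p>12^{r-1}$, then every $u$ is ordinary.
\end{lemma}
\begin{proof}
Put $s=r-1$ and $w=\mathrm{lcm}(2,s)$, and write $v\sim v'$ if $v^w=v'^w$. Let $\zeta,\zeta'$ denote $s$-th roots of unity. Choose $\theta\in k$ with $\theta^s=A/B$, and put $Z=\{1\}\cup\{1-\zeta:\zeta\ne1\}$. By Lemma \ref{local}, the map $b\mapsto A/b$ sends the roots of $D_3$ to the numbers $(\theta-\zeta)^s$, and those of $D_4$ to their negatives. It sends the roots of $D_1$, $D_2$ and the norms to $s$-th powers of elements of $Z\cup\theta Z$, up to sign if $r$ is even. So $u$ is ordinary if
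\begin{equation}\label{priv}
\mbox{some $\theta-\zeta$ is equivalent to no $\theta-\zeta'$ with $\zeta'\ne\zeta$, and to no element of $Z\cup\theta Z$.}
\end{equation}

The set $Z$ meets at most $1+\lfloor s/2\rfloor$ classes, since $1-\zeta\sim1-\zeta^{-1}$. If $u$ is not ordinary, apply the failure of (\ref{priv}) to $\theta-1$. Each of the $s$ choices of $\theta$ then satisfies one of at most $w(s+1+2\lfloor s/2\rfloor)\le4s^2$ non-trivial linear equations, which do not depend on $u$. So there are at most $4s$ such values of $u$.

Next, we prove (\ref{priv}) for every complex $\theta\ne0$ with $\theta^s\ne\pm1$. It is invariant under $\theta\mapsto1/\theta$, so we assume that $R=|\theta|\ge1$. We have $\theta-\zeta\sim1+\omega$ and $\theta\sim\omega$, where $\omega=-\theta/\zeta$ runs over $s$ equally spaced points on a circle. After complex conjugation if necessary, one of them is $\omega=Re^{\mathrm i\gamma}$ with $0\le\gamma\le\pi/s$. Put $v=1+\omega$ and $\alpha=\arg(\omega/v)$. If $0<\gamma<\pi$, then $0<\alpha\le\gamma/2$, and the second inequality is strict when $R>1$. Note that $z^w$ is real for all $z\in Z$.

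\noindent\textbf{Case 1.} $0<\gamma<\pi/s$. Then $v$ has larger modulus than all other $1+\omega'$. Since $0<\alpha<\pi/w$, the number $(v/\omega)^w$ is not real, which excludes $\theta Z$. If $s$ is even, then $0<\arg v<\pi/w$ excludes $Z$. If $s$ is odd, then $Z$ is excluded by $|v|\ge2\cos\frac\gamma2>2\cos\frac{\pi}{2s}=\max_{z\in Z}|z|$.

\noindent\textbf{Case 2.} $\gamma=\pi/s$. Then $\omega^w$ is real and $R>1$. So $0<\alpha<\pi/w$ and $v^w$ is not real, which excludes $Z\cup\theta Z$. The only other $1+\omega'$ of the same modulus is $\bar v$, and $\bar v\not\sim v$.

\noindent\textbf{Case 3.} $\gamma=0$. Then $R>1$, and $v=1+R$ has larger modulus than all other $1+\omega'$. If $s$ is odd, then $v$ works, because $(1-\zeta)^w<0$ for $\zeta\ne1$ and $v\ne1,R$. If $s=2$, it works because $v\notin\{1,2,R,2R\}$. If $s\ge4$ is even, we use $\omega=Re^{2\pi\mathrm i/s}$ instead. Then $0<\alpha<\pi/s=\pi/w$, and we argue as in Case 2.

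Finally, let $p>12^s$ and $\theta\in k$. Each equivalence in (\ref{priv}), and the condition $\theta^s=\pm1$, says that $\theta$ is a zero of one of several forms $ay+c$. Here $a$ and $c$ are sums of $2s$-th roots of unity, with at most four terms in total. Consider all such forms over $\mathbb Z[e^{\pi\mathrm i/s}]$, and fix a reduction map from this ring to $k$. A non-zero sum of at most $12$ roots of unity has absolute norm at most $12^s$, so its reduction is non-zero.

We find $\tilde\theta\in\mathbb C^*$ which is a zero of exactly those forms whose reductions vanish at $\theta$. If only the zero form has this property, take $\tilde\theta$ transcendental. Otherwise, let $a_0y+c_0$ be a non-zero form with this property. Since $\theta\ne0$, both $a_0$ and $c_0$ are non-zero, so each has at most three terms. Take $\tilde\theta=-c_0/a_0$. For any form $ay+c$, the sum $ac_0-a_0c$ has at most $12$ terms, so it vanishes exactly when its reduction does. Thus $\tilde\theta$ is as required. In particular $\tilde\theta^s\neq\pm1$, and (\ref{priv}) for $\tilde\theta$ implies (\ref{priv}) for $\theta$.
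\end{proof}

\begin{theorem}\label{main}
Let $r\ge3$ and $q\ge(4^rr!)^8$.
\begin{enumerate}
\item If $p>12^{r-1}$, in particular if $q$ is prime, then $\delta_{F_{r,u}}=\Delta(r,u)$ for every $u\in\F_q\setminus\{0,\pm1\}$.
\item If (\ref{H}) holds, then $\delta_{F_{r,u}}=\Delta(r,u)$ for all but at most $4r-4$ values of $u\in\F_q\setminus\{0,\pm1\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
The hypothesis of 1) implies (\ref{H}). By Lemma \ref{ordinary}, it suffices to prove the equality under (\ref{H}) for ordinary $u$. Let $b_0$ be a root of $D_3$ as in the definition of this term. For even $r$, by (\ref{sym}), $-b_0$ plays the same role for $D_4$. So we may prescribe the values of a signature on $D_3$ and $D_4$ freely. By Lemma \ref{harmless}, there is a signature $\epsilon$ as in Lemma \ref{loss}. The group $H_3$ contains a transposition, so it is not exceptional. Hence the pieces $i\ge3$ are full by Lemmas \ref{mono} and \ref{full}.

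In view of Lemmas \ref{loss} and \ref{frob} and Corollary \ref{upper}, it remains to find an element of $\Gamma$ with signature $\epsilon$ and trivial components in $W_1$ and $W_2$. Start with any $\sigma\in\Gamma$ of signature $\epsilon$. Its components lie in $W_1^0$ and $W_2^0$. If $r\notin\{5,7,15,27,31\}$, these two pieces are full and we are done. In the remaining cases, we use that multiplication by squares or commutators in $G$ does not change the signature.

\noindent\textbf{Case 1.} $r\in\{7,15,27,31\}$. We first make $\sigma$ fix the roots of pieces $1$ and $2$. If $H_1\cong H_2$ contains $\Alt(m)$, this is possible by Lemma \ref{indep}, since $\Alt(m)$ is generated by squares. If these groups are exceptional, the image of $G$ in $H_1\times H_2$ is the whole product or the graph of an isomorphism. In both cases, it is perfect and is its own normalizer in $\Sym(m)^2$. As $\sigma$ normalizes it, we can correct $\sigma$ by a product of commutators. Now $\sigma$ acts on both pieces by sign changes, evenly many for each $\psi$. Since $m$ is odd and $\tau_\infty$ is an $m$-cycle on both pieces, the element
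$$\sigma^{1-m}\prod_{j=0}^{m-1}\tau_\infty^j\sigma\tau_\infty^{-j}\in\Gamma$$
has signature $\epsilon$ and acts trivially on them.

\noindent\textbf{Case 2.} $r=5$. Here $p>5$ and $g=5x^2+5x+1$. The pairs of values that Lemma \ref{quad} attaches to $\iota_{1,x}$, $\iota_{1,4x+1}$, $\iota_{2,x}$, $\iota_{2,4x+1}$ are the $\{c,-c/4\}$ with $c=A$, $-A/4$, $B$, $-B/4$, respectively. If these four pairs are distinct, commutators induce all of $W_1^0\times W_2^0$ and we are done. Otherwise, by the symmetry between the two pieces, we may assume that $A=-4B$. Commutators then induce $\iota_{1,x}$, $\iota_{2,4x+1}$ and $\iota_{1,4x+1}\iota_{2,x}$. Roots $x$ of piece $1$ and $y$ of piece $2$ satisfy $(2x+1)^2+y^2+y=0$, whence
$$(4x+1)y=(2x+y+1)^2.$$
So $\sigma$ multiplies $\sqrt{4x+1}$ and $\sqrt y$ by the same sign. Its action on the two pieces is therefore a product of the three elements above, and can be removed.
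\end{proof}

\begin{remark}
For even $r$, every permutation $F_{r,u}$ has $\eta(1-u^2)=-1$. So over large prime fields, the bound $4r-3$ of \cite{CC} is attained by all these permutations when $r\ge4$.
\end{remark}

\begin{remark}
Exceptions do occur in 2). Take $r=4$, $p=19$ and $u=14$, so that $A=15$, $B=6$ and $\Delta(r,u)=13$. The critical values of $f_3$ are $-A$, $-B$ and $9$. Also, $D_4(t)=D_3(-t)$, and $D_2$ is a square times $t^2-9^2$. Hence the product of $D_2D_3D_4$ and the norms of pieces $1$ and $2$ is minus a square. A total loss of $1$ would require all these factors to have sign $1$. So $\delta_{F_{4,14}}\le12$ for every odd power $q$ of $19$.

Some condition like (\ref{H}) is needed as well. If $r=p^a+1$ with $a\ge1$, then $P=x^{p^a}+x+1$ is injective on $\F_q$, and $\delta_{F_{r,u}}\le2r+3<4r-4$ for all $u\ne0,\pm1$.
\end{remark}

\section{The Differential Uniformity of $F_{2,u}$}\label{s6}

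We now return to the exponent studied in \cite{MW}.

\begin{theorem}\label{two}
Let $u\in\F_q$ satisfy $u(1-u^2)(1-9u^2)\ne0$.
\begin{enumerate}
\item If $\eta(1-u^2)=-1$ and $q\ge900^2$, then $\delta_{F_{2,u}}=5$.
\item If $\eta(1-u^2)=1$ and $q\ge452^2$, then $\delta_{F_{2,u}}=4$.
\end{enumerate}
\end{theorem}
\begin{proof}
The upper bounds are contained in Corollary \ref{upper}. Up to squares, $D_3=AB-2ut$ and $D_4=AB+2ut$. The six special values $\pm A$, $\pm B$, $\pm AB/(2u)$ are distinct by the hypothesis on $u$. Let $E_0$ be generated over $\F_q(t)$ by the square roots of $D_3$, $D_4$ and the norms of pieces $1$ and $2$. Then $[E_0k:K]=64$, and $E_0$ contains the roots of all pieces. By Lemma \ref{quad}, $G$ contains the four elements $\iota_{i,\psi}$ with $i\in\{3,4\}$, and they fix $E_0k$. Let $x$ be a root of one quadratic piece, with conditions $\psi_1,\psi_2$, and let $y$ be a root of the other, with conditions $\chi_1,\chi_2$. It follows that $\psi_1(x),\psi_2(x),\chi_1(y),\chi_2(y)$ are independent modulo squares in $E_0k$. We now use the conflicts found in the proof of Lemma \ref{loss}.

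In case 1), we can choose the labels so that both norms of the piece of $x$ are squares in $E_0$, while both norms of the piece of $y$ are minus squares. Put
$$E=E_0\Big(\sqrt{\psi_1(x)},\ \sqrt{\psi_2(x)},\ \sqrt{\chi_1(y)\chi_2(y)}\Big).$$
Suppose that $E$ has a rational place over a non-special $b\in\F_q$. Then the roots over $b$ of both linear pieces are admissible, and so are both roots for the piece of $x$. For the piece of $y$, we have $\eta(\chi_1)=\eta(\chi_2)$ at one root, and both signs are reversed at the other. So exactly one of these two roots is admissible, and $\delta_{F_{2,u}}(1,b)=5$.

In case 2), we can choose the labels so that the norms of $\psi_1$ and $\chi_1$ are squares in $E_0$, while those of $\psi_2$ and $\chi_2$ are minus squares. Put
$$E=E_0\Big(\sqrt{\psi_1(x)},\ \sqrt{\chi_1(y)}\Big).$$
At a rational place over a non-special $b$, both roots of each quadratic piece satisfy the first condition, and exactly one satisfies the second. So $\delta_{F_{2,u}}(1,b)=4$.

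The field $E$ has constant field $\F_q$ and degree $h=512$ or $h=256$, respectively. Its ramification indices are $2$ over the special values, and $2$ or $4$ over $\infty$. Hence $2\mathfrak g\le2+\frac74h$, and at most $\frac72h$ places lie over these seven points. By Theorem \ref{HW}, the required place exists if
$$q+1-898\sqrt q>1792\qquad\mbox{or}\qquad q+1-450\sqrt q>896,$$
respectively. These inequalities hold for $\sqrt q\ge900$ and $\sqrt q\ge452$.
\end{proof}

\begin{remark}
The computations in \cite{MW} suggest that the true thresholds are $4027$ and $839$. Theorem \ref{two} does not reach them.
\end{remark}

\section{Conclusion}\label{s7}

We studied $F_{r,u}(x)=x^r(1+u\eta(x))$ over $\F_q$ with $q\equiv3\pmod4$. For all $r\ge3$, $q\ge(4^rr!)^8$, $p>12^{r-1}$ and $u\ne0,\pm1$, we proved that
$$\delta_{F_{r,u}}=\begin{cases}
4r-3&\mbox{if $r$ is even and }\eta(1+u)=\eta(u-1),\\
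4r-4&\mbox{if $r$ is even and }\eta(1+u)=\eta(1-u),\\
2r-1&\mbox{if $r$ is odd and }\eta(1+u)=\eta(u-1),\\
2r-2&\mbox{if $r$ is odd and }\eta(1+u)=\eta(1-u).
\end{cases}$$
These values are upper bounds for every $q$ with $p\nmid r(r-1)$. Under (\ref{H}), they are attained over large fields for all but at most $4r-4$ parameters $u$, and Theorem \ref{exact} covers those parameters unless $r\in\{5,7,13,15,27,31\}$. For $r=2$, we reduced the threshold of Mesnager and Wu by a factor of more than $900$.

In small characteristic, the exponents $r\equiv1\pmod p$, $r=(p^a+1)/2$ and $r=2p^a-1$ are not covered by our results. For $r=2$, the range $q<900^2$ remains to be checked.

\end{document}
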